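\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psum}{\sideset{}{'}\sum}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{Opposite signs of Fourier coefficients of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the pairs of holomorphic cusp forms, of any level and any
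weights at least $2$, whose real Fourier coefficients never have opposite
signs. For all other pairs we bound the number of opposite signs from below,
optimally, and for combinations of twist-inequivalent non-CM newforms we give
an asymptotic formula.
\end{abstract}
\maketitle

\section{Introduction}
Given cusp forms $f\in S_k(\Gamma_1(N))$ and $g\in S_\ell(\Gamma_1(N))$ whose
Fourier coefficients $a_f(n)$, $a_g(n)$ are real, put
\[
D(x)=\#\{n\le x:a_f(n)a_g(n)<0\}.
\]
We ask when $D(x)$ vanishes, and how quickly it grows otherwise.
Kowalski, Lau, Soundararajan and Wu \cite{KLSW} and Matom\"aki \cite{Matomaki}
studied how a newform is determined by its signs, while Gun, Kohnen and Rath
\cite{GKR} and Kumari and Murty \cite{KM} treated general forms of different
weights. For forms that need not be orthogonal, Booker \cite{Booker} proved
the following. Suppose that $f$ and $g$ are non-zero elements of new subspaces
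with trivial character, and that neither level is divisible by $16$ or by the
square of an odd prime. Then $D(x)\to\infty$ unless $f/g$ is a positive
constant. He also showed, using twists and oldforms, that this conclusion fails
without the hypotheses. When the weights and levels agree his proof gives no
rate of growth; it works with the integers composed of a fixed finite set of
primes, of which there are only $(\log x)^{O(1)}$ up to $x$.

We remove the hypotheses and find the rate. By a \emph{cell} we mean a set
$\{m_0n:n\in\N,\ n\equiv a\pmod N\}$, where $m_0\mid N^\infty$ and
$\gcd(a,N)=1$. The cells partition $\N$. A cusp form is \emph{non-CM} if it is
a linear combination of forms $\varphi(tz)$ with $\varphi$ a newform without
complex multiplication.

\begin{theorem}\label{thm:main}
Let $N\in\N$ and $k,\ell\ge2$, and let $f\in S_k(\Gamma_1(N))$ and
$g\in S_\ell(\Gamma_1(N))$ have real Fourier coefficients. Put $\gamma=0$ if
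$f$ and $g$ are non-CM, and $\gamma=\frac34$ otherwise. The following are
equivalent:
\begin{enumerate}
\item $\displaystyle\liminf_{x\to\infty}
\frac{D(x)(\log x)^\gamma\sqrt{\log\log x}}{x}=0$;
\item $a_f(n)a_g(n)\ge0$ for every $n\in\N$;
\item on each cell, one of the sequences $a_f$, $a_g$ is a non-negative
constant multiple of the other.
\end{enumerate}
\end{theorem}

In a setting that includes Booker's, we can evaluate $D(x)$ asymptotically.

\begin{theorem}\label{thm:asymp}
Suppose that $f=\sum_{i=1}^du_i\varphi_i$ and $g=\sum_{i=1}^dv_i\varphi_i$ are
non-zero, where $(u_i,v_i)\in\R^2\setminus\{0\}$ and the $\varphi_i$ are
pairwise twist-inequivalent, non-CM, normalized newforms of trivial character.
For $I\subseteq\{1,\ldots,d\}$, the set of $n$ with
$\{i:a_{\varphi_i}(n)\ne0\}=I$ has a natural density $\delta_I$, and
$\delta_{\{1,\ldots,d\}}>0$.
\begin{enumerate}
\item We have
\[
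\lim_{x\to\infty}\frac{D(x)}x
=\frac12\sum_I\delta_I\biggl(1-\frac1{|I|}\sum_{i\in I}\sgn(u_iv_i)\biggr),
\]
summed over the $I$ on which neither $u$ nor $v$ vanishes identically.
This is positive unless $u_iv_i>0$ for all $i$.
\item If $u_iv_i>0$ for all $i$ then
\[
\lim_{x\to\infty}\frac{D(x)\sqrt{\log\log x}}x
=\sum_{|I|\ge2}\delta_Ic_{|I|}\sum_{\substack{i,j\in I\\i<j}}
\left|\log\frac{u_iv_j}{u_jv_i}\right|,
\qquad
c_n=\frac1{2\pi}\sqrt{\frac3{\pi^2+3}}\int_\R e^{-t^2}\Phi(t)^{n-2}\,dt,
\]
where $\Phi$ is the standard normal distribution function.
This is positive unless $f/g$ is constant.
\end{enumerate}
\end{theorem}

\begin{remarks}\label{rem:intro}\
\begin{enumerate}
\item Booker's condition on the levels makes the relevant newforms non-CM and
twist inequivalent \cite[\S2]{Booker}. So in his setting, unless $f/g$ is a
positive constant, $D(x)$ is asymptotic to a positive multiple of $x$ or of
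$x/\sqrt{\log\log x}$. In particular, non-proportional forms can have the same
signs on a set of density $1$. In \S\ref{sec:asymp} we also prove the
corresponding formulas for arbitrary non-CM forms on each cell.
\item Both rates in Theorem~\ref{thm:main} are best possible. For $\gamma=0$
this is shown by Theorem~\ref{thm:asymp}(2). For $\gamma=\frac34$, let
$\varphi_1,\varphi_2$ be the newforms of weight $2$ on $\Gamma_0(27)$ and
$\Gamma_0(32)$. We will see that $f=\varphi_1+\varphi_2$ and
$g=\varphi_1+2\varphi_2$ have
$D(x)\asymp x(\log x)^{-3/4}(\log\log x)^{-1/2}$.
\item Theorem~\ref{thm:main} is false in weight $1$. Let $\varphi_1,\varphi_2$
be the newforms attached to the class group characters of order $5$ of
$\Q(\sqrt{-47})$. Each $a_{\varphi_1}(n)$ is a rational integer times a unit of
$\Q(\sqrt5)$, and $a_{\varphi_2}(n)$ is its conjugate. When they are non-zero
their ratio is a power of $-\frac{3+\sqrt5}2$, so it avoids $(-2,-1)$. Hence
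$\varphi_1+\varphi_2$ and $\varphi_1+2\varphi_2$ satisfy (2). They violate (3),
as one sees by comparing $n=1$ with a prime $p\equiv1\pmod{47}$ that has
non-principal factors.
\item Condition (2) cannot be restricted to primes. Let
$\varphi_1,\varphi_2,\varphi_3\in S_3(\Gamma_1(23))$ be attached to the three
Hecke characters of $\Q(\sqrt{-23})$ with $(\alpha)\mapsto\alpha^2$, and take
$f=\varphi_1$, $g=2\varphi_1+\varphi_2+\varphi_3$. Then $a_g(p)$ is $4a_f(p)$
or $a_f(p)$, according as the primes above $p$ are principal or not. Thus the
signs agree at every prime, but (3) fails. We do not settle whether primes
suffice in the setting of Theorem~\ref{thm:asymp}, a question left open in
\cite{Booker}. For $d\ge2$, products of $d-1$ primes do suffice; see
Remark~\ref{rem:almost}.
\end{enumerate}
\end{remarks}

As in \cite{Booker}, we expand $f$ and $g$ in newforms and use multiplicativity
to control the point $[a_{\varphi_1}(n):\cdots:a_{\varphi_d}(n)]$, knowing the
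independence of the $a_{\varphi_i}(p)$ only for two forms at a time
\cite{Wong}. We also need the automorphy of symmetric powers, due to Newton and
Thorne \cite{NT}, and Thorner's effective Sato--Tate theorem \cite{Thorner}.
The main point is that pairwise independence determines the covariances of the
additive functions $\log|a_{\varphi_i}(n)|$, and this is enough for a limit
theorem that is local in one direction and central in the others
(Proposition~\ref{prop:llt}). For a typical $n$ one newform dominates. Two of
them compete with probability of order $(\log\log x)^{-1/2}$, and three compete
so rarely that they can be ignored.

A central limit theorem for a single form was conjectured by Elliott, and proved
under hypotheses on the rate in the Sato--Tate law by Elliott and Kish
\cite{EK} and by Luca, Radziwi\l\l\ and Shparlinski \cite{LRS}. As in
\cite{LRS}, we discard the primes with very small coefficients and use one
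large prime factor to vary the sign.

\section{Coefficients at primes}
Throughout, $\varphi_1,\ldots,\varphi_d$ are pairwise twist-inequivalent
normalized newforms of level dividing $N$, with weights $k_i\ge2$ and
characters $\chi_i$. Implied constants may depend on all fixed data, and
$\ii=\sqrt{-1}$. For $\gcd(n,N)=1$ we have
$a_{\varphi_i}(n)=\chi_i(n)\overline{a_{\varphi_i}(n)}$, so that
\[
\lambda_i(n)=\frac{a_{\varphi_i}(n)}{\sqrt{\chi_i(n)}\,n^{(k_i-1)/2}}
\]
is real; we take the principal square root. For coprime $m,n$ we have
$\lambda_i(mn)=\pm\lambda_i(m)\lambda_i(n)$, with a sign determined by
$\chi_i(m)$ and $\chi_i(n)$, and $|\lambda_i(p)|\le2$ by Deligne's bound.
If $\chi_i$ is trivial we omit the square root and define $\lambda_i(n)$ for
all $n$. We write $\lambda(n)=(\lambda_1(n),\ldots,\lambda_d(n))$, and for
$H\subseteq(\Z/N\Z)^\times$ we abbreviate $n\bmod N\in H$ to $n\in H$.

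If $\varphi_i$ is non-CM, let $H_i=(\Z/N\Z)^\times$ and
$\mu_i=\frac1{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$. If $\varphi_i$ has CM by the
imaginary quadratic field $K$, with quadratic character $\chi_K$, let
$H_i=\ker\chi_K\subseteq(\Z/N\Z)^\times$ and $\mu_i=dt/(\pi\sqrt{4-t^2})$.
In both cases $\lambda_i$ vanishes on the invertible classes outside $H_i$.

In the CM case, $\varphi_i$ comes from a unitary Hecke character $\psi_i$ of
$K$ modulo $N$, of infinity type $(\alpha/|\alpha|)^{w_i}$ with $w_i=k_i-1$;
see \cite{Ribet}. Put $\xi_i(\fa)=\psi_i(\fa)/\psi_i(\bar\fa)$. For
$p\nmid N$,
\begin{equation}\label{eq:cm}
\begin{aligned}
|\lambda_i(p)|&=|1+\xi_i(\p)|,&|\lambda_i(p^2)|&=|1+2\re\xi_i(\p)|
&&\text{if $(p)=\p\bar\p$ splits},\\
\lambda_i(p)&=0,&|\lambda_i(p^2)|&=1&&\text{if $p$ is inert}.
\end{aligned}
\end{equation}
The $\xi_i$ belonging to a given field are distinct, since $\xi_i=\xi_j$ would
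make $\psi_i/\psi_j$ Galois invariant, hence a Dirichlet character composed
with the norm.

Fix an ideal $\fa$ of $K$ prime to $N$. As $N\ge3$, a degree one prime $\p$ in
the ray class of $\fa$ modulo $N$ is $\alpha\fa$ for a unique
$\alpha\equiv1\pmod N$. Its norm $p$ is congruent to $\Norm\fa$ modulo $N$, and
by Hecke's theorem $\vartheta=\arg\alpha$ is uniformly distributed. For each
$\varphi_i$ with CM by $K$,
\begin{equation}\label{eq:ray}
\lambda_i(p)=2\cos(w_i\vartheta+\alpha_i),\qquad
\xi_i(\p)=\xi_i(\fa)e^{2\ii w_i\vartheta},
\end{equation}
where the constant $\alpha_i$ satisfies $e^{2\ii\alpha_i}=\xi_i(\fa)$ and is
$0$ when $\fa=(1)$.

\begin{lemma}\label{lem:ST}\
\begin{enumerate}
\item Let $b\in H_i$. Over the primes $p\equiv b\pmod N$, $\lambda_i(p)$ is
equidistributed for $\mu_i$. If also $j\ne i$, $b\in H_j$, and
$\varphi_i,\varphi_j$ do not have CM by the same field, then
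$(\lambda_i(p),\lambda_j(p))$ is equidistributed for $\mu_i\times\mu_j$.
\item With $K,\fa$ as above, suppose that $\varphi_i$ does not have CM by $K$
and that $\Norm\fa\in H_i$. Over the ray class of $\fa$,
$(\vartheta,\lambda_i(p))$ is equidistributed for
$\frac{d\vartheta}{2\pi}\times\mu_i$.
\item Let $H=H_i$ if $\varphi_i$ is non-CM, and let $H$ be any subgroup of
$H_i$ otherwise. With $\eta=\frac15$, uniformly for $t\ge0$,
\[
\#\{p\le y:p\in H,\ |\lambda_i(p)|\le t\}
=\frac{|H|}{\phi(N)}\pi(y)\bigl(\mu_i([-t,t])+O((\log y)^{-\eta})\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are standard, and we recall the argument. For $m\ge1$ let
$\Pi_{i,m}$ be the $m$th symmetric power lift of $\varphi_i$ if $\varphi_i$ is
non-CM, and the automorphic induction of $\psi_i^m$ otherwise. It is cuspidal,
by \cite{NT} in the first case. On a class $b\in H_i$, its $p$th coefficient is
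a non-zero constant times the $m$th orthogonal polynomial for $\mu_i$,
evaluated at $\lambda_i(p)$. After detecting the classes with characters, it is
enough to show that
\[
\sum_{p\le y}a_\Pi(p)a_{\Pi'}(p)=o(\pi(y))
\]
when $\Pi=\Pi_{i,m}$ and $\Pi'$ is (i) a Dirichlet character, (ii) a cuspidal
representation induced from $K$, with $K$ as in (2), or (iii) a twist of
$\Pi_{j,n}$, with $\varphi_i,\varphi_j$ distinct and non-CM. (The other joint
cases of (1) follow from (2) and \eqref{eq:ray}.) All the central characters
have finite order. By \cite{JS,Shahidi}, $L(s,\Pi\times\Pi')$ is holomorphic
and non-zero on $\re s\ge1$ unless $\Pi'$ is the dual of $\Pi$, so we need only
exclude that possibility.

It cannot occur in case (i), which proves the first assertion of (1). In case
(ii) it would make $a_\Pi(p)$ vanish at the primes inert in $K$, contrary to
that assertion. In case (iii) it would force $m=n$. Writing
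$\lambda_i(p)=2\cos\theta$, we note that outside a set of primes of density $0$,
the most frequent ratios other than $1$ between two Satake parameters of
$\Pi_{i,m}$ are $e^{\pm2\ii\theta}$. We would therefore have
$|\lambda_i(p)|=|\lambda_j(p)|$ for almost all $p$. The adjoint lifts would
then be isomorphic, by Rankin--Selberg theory, and the forms would be twist
equivalent by \cite[Theorem~4.1.2]{Ramakrishnan}.

For non-CM forms, (3) follows from \cite[Theorem~2.1(1)]{Thorner}, by which the
$\lambda_i(p)$ with $p\le y$ and a given value of $\chi_i(p)$ have discrepancy
$O((\log\log y)^{1/2}(\log y)^{-1/4})$. In the CM case, let $\chi$ be a
character modulo $N$ and $1\le n\le\log y$. The Hecke character
$\xi_i^n\cdot(\chi\circ\Norm)$ has infinite order and analytic conductor
$O(n^2)$, so its sum over the primes of norm at most $y$ is
$O(ye^{-c\sqrt{\log y}})$ by \cite[Theorems~5.13 and 5.35]{IK}. Now apply the
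Erd\H{o}s--Tur\'an inequality and \eqref{eq:cm}.
\end{proof}

Forms with CM by the same field are not independent. The next two lemmas make
up for this.

\begin{lemma}\label{lem:dense}
Let $i\ne j$, $H=H_i\cap H_j$, $b\in H$ and $P\in\N$. Let $n$ run over the
squarefree integers $n\equiv b\pmod N$ that are coprime to $P$, have all prime
factors in $H$, and satisfy $\lambda_i(n)\lambda_j(n)\ne0$. Then the ratios
$\lambda_i(n)/\lambda_j(n)$ are dense in $\R$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ST}(1), primes suffice unless both forms have CM by the same
field. In that case it is enough to treat one class $b$, since we can reach any
other by multiplying by a fixed prime.

If $w_i=w_j$, choose $\fa$ with $\xi_i(\fa)\ne\xi_j(\fa)$, so that
$\sin(\alpha_i-\alpha_j)\ne0$. On the ray class of $\fa$ we have
\[
\lambda_i(p)/\lambda_j(p)
=\cos(\alpha_i-\alpha_j)-\sin(\alpha_i-\alpha_j)\tan(w_j\vartheta+\alpha_j),
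\]
and these values are dense. Otherwise we may assume that $w_i>w_j$. Using
primes in the principal ray class, we see that for $b=1$ the closure of the set
of ratios contains all finite products of values of
$h(\vartheta)=\cos(w_i\vartheta)/\cos(w_j\vartheta)$. The image of $h$ contains
a neighborhood of $0$, because $h$ has a simple zero at $\pi/(2w_i)$. Also
$|h|>1$ somewhere, because the two cosines have the same mean square. So the
products fill $\R$.
\end{proof}

Given a subgroup $H\subseteq(\Z/N\Z)^\times$, we call distinct indices $i,j$
\emph{twins} if $\varphi_i,\varphi_j$ have CM by the same field and
$\xi_i=\xi_j$ on the ideals with norm in $H$. By \eqref{eq:cm}, twins satisfy
$|\lambda_i(p)|=|\lambda_j(p)|$ for all $p\in H$.

\begin{lemma}\label{lem:cov}
Let $J$ be a set of indices of forms with CM by $K$, and let $H$ be a subgroup
of $\ker\chi_K$ for which $J$ contains no pair of twins. Over the primes
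$p\in H$, the vector $(\log|\lambda_l(p)|)_{l\in J}$ has a limiting
distribution with mean $0$ and non-singular covariance matrix, under which no
difference of two distinct coordinates is purely atomic.
\end{lemma}
\begin{proof}
The distribution exists by \eqref{eq:ray}. On the ray class of $\fa$, the $l$th
coordinate is the function
\[
\log|1+\xi_l(\fa)e^{2\ii w_l\vartheta}|
=\re\sum_{n\ge1}\frac{(-1)^{n-1}}n\xi_l(\fa)^ne^{2\ii nw_l\vartheta},
\]
which has mean $0$. Suppose that a non-trivial combination of the coordinates,
with coefficients $c_l$, vanishes almost surely, and let
$w=\min\{w_l:c_l\ne0\}$. The coefficient of $e^{2\ii w\vartheta}$ gives
$\sum_{w_l=w}c_l\xi_l(\fa)=0$ for all $\fa$ with norm in $H$, contradicting the
linear independence of characters. In particular, the difference of two
coordinates is non-constant on some ray class, and there it takes each value
only finitely often.
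\end{proof}

\section{A local limit theorem}
Let $r:\N\to[0,1]$ be multiplicative, let $I$ be a finite set, and let
$X=(X_l)_{l\in I}$ be a vector of real additive functions on the support of
$r$. A dash on a sum over primes means that we omit a fixed set $\mathcal E$
containing $O(\pi(y)(\log y)^{-\eta})$ primes up to $y$; note that
$\sum_{p\in\mathcal E}1/p<\infty$. We call $(r,X)$ \emph{regular} if, for some
such $\mathcal E$, the following hold:
\begin{enumerate}
\item[(a)] $\sum_{p\le y}r(p)\sim\kappa\pi(y)$ with $\kappa>0$, and
$\sum'_{p\le y}r(p)|X(p)|^3\ll\pi(y)$;
\item[(b)] $\sum'_{p\le y}r(p)X_l(p)/p=\beta\log\log y+O(1)$, with $\beta$
independent of $l$;
\item[(c)] $\sum'_{p\le y}r(p)X(p)X(p)^T=(\Sigma+o(1))\pi(y)$, with $\Sigma$
positive definite;
\item[(d)] for $i\ne j$, the numbers $X_i(p)-X_j(p)$, weighted by $r(p)$, have
a limiting distribution that is not purely atomic.
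\end{enumerate}
Apart from the moment bound, each condition involves at most two coordinates at
a time. Put $\one=(1,\ldots,1)$ and
\[
L=\log\log x,\qquad Y(m)=\frac{X(m)-\beta L\one}{\sqrt L},\qquad
R(x)=\sum_{m\le x}\frac{r(m)}m,
\]
and write $\E_x$ for the average over $m\le x$ with weights $r(m)/m$. Let $G$
be a centered Gaussian vector with covariance $\Sigma$, and let $G^{ij}$ be $G$
conditioned on $G_i=G_j$.

\begin{proposition}\label{prop:llt}
Let $(r,X)$ be regular. Then $R(x)\asymp\exp\sum_{p\le x}r(p)/p$, and the law
of $Y$ under $\E_x$ tends to that of $G$. Further, let $i\ne j$, and let $V$ be
the variance of $G_i-G_j$. Let $F:\R\times\R^I\to[0,\infty)$ be a measurable
function with $F(z,y)\ll(1+z^2)^{-1}$, continuous almost everywhere for the
product of $dz$ and the law of $G^{ij}$. Then
\[
\lim_{x\to\infty}\sqrt L\,\E_xF(X_i-X_j,Y)
=\frac1{\sqrt{2\pi V}}\int_\R\E F(z,G^{ij})\,dz.
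\]
\end{proposition}
\begin{proof}
For fixed $c>0$, put $\sigma=c/\log x$ and $M_c=\sum_mr(m)m^{-1-\sigma}$, and
let $\E_x^c$ be the average over all $m$ with weights $r(m)m^{-1-\sigma}$. The
Euler product and (a) give $M_1\asymp\exp\sum_{p\le x}r(p)/p$ and
\[
\log\frac{M_c}{M_1}\to\kappa\int_0^\infty(e^{-cw}-e^{-w})\frac{dw}w
=-\kappa\log c.
\]
Suppose that $\Theta_x(m)\ge0$ and $\E_x^c\Theta_x\to\Lambda$ for every $c>0$.
Then the measure with mass $r(m)\Theta_x(m)/(mM_1)$ at each point
$\log m/\log x$ has Laplace transform tending to $\Lambda c^{-\kappa}$. By the
continuity theorem \cite[XIII.1, Theorem~2a]{Feller}, its mass on $[0,1]$ tends
to $\Lambda/\Gamma(\kappa+1)$. Taking $\Theta_x=1$ gives
$R(x)\sim M_1/\Gamma(\kappa+1)$, and then in general
$\E_x\Theta_x\to\Lambda$. Hence it suffices to prove the two limit laws with
$\E_x^c$ in place of $\E_x$.

For $t\in\R^I$, the average $\E_x^ce^{\ii t\cdot X}$ is an Euler product. Its
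factor at $p$ is $1+O(1/p)$ if $p\in\mathcal E$, and is
$(1+O(p^{-2}))\exp\bigl(r(p)(e^{\ii t\cdot X(p)}-1)p^{-1-\sigma}\bigr)$
otherwise. Each factor tends to $1$ as $t\to0$, uniformly in $\sigma$. Also, by
(a) and partial summation,
$\sum'_pr(p)(1+|X(p)|)\,|p^{-\sigma}-1_{p\le x}|/p\ll1$. Therefore
\begin{equation}\label{eq:euler}
\E_x^ce^{\ii t\cdot X}
=A(x,t)\exp\psum_{p\le x}\frac{r(p)(e^{\ii t\cdot X(p)}-1)}p,
\end{equation}
where $A(x,t)\ll1$, and $A(x,t)\to1$ as $t\to0$, uniformly in $x$. By Taylor's
theorem and (a)--(c), for fixed $s\in\R^I$ we obtain
\begin{equation}\label{eq:clt}
\E_x^ce^{\ii s\cdot Y}\to e^{-s^T\Sigma s/2}.
\end{equation}
This proves the first limit law.

For the second we use a band-limited weight, as in
\cite[Chapter~10]{Breiman}. Write $Z=X_i-X_j=b\cdot X$, where $b$ is the
difference of two standard basis vectors, so that $Z=\sqrt L\,b\cdot Y$. For
fixed $T$ and large $x$ we claim that
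\begin{equation}\label{eq:aperiodic}
\psum_{p\le x}\frac{r(p)(1-\cos tZ(p))}p\gg t^2L\qquad(|t|\le T).
\end{equation}
Indeed, $\min\{1,(1-\cos tz)/t^2\}$ extends to a bounded continuous function of
$(t,z)$. Its averages over $z=Z(p)$, with weights $r(p)/p$, therefore converge
uniformly for $|t|\le T$. The limit is continuous in $t$, and positive by (d).

The function
\[
\omega(z)=\Bigl(\frac{\sin z}z\Bigr)^2+\Bigl(\frac{\cos z}{z-\pi/2}\Bigr)^2
\]
satisfies $\omega(z)\asymp(1+z^2)^{-1}$, and
$\hat\omega(t)=\int\omega(z)e^{-\ii tz}\,dz$ is continuous and supported in
$[-2,2]$. For fixed $\theta\in\R$ and $s\in\R^I$, Fourier inversion gives
\begin{equation}\label{eq:inversion}
\sqrt L\,\E_x^c\bigl(\omega(Z)e^{\ii\theta Z+\ii s\cdot Y}\bigr)
=\frac1{2\pi}\int_\R\hat\omega\Bigl(\frac\tau{\sqrt L}-\theta\Bigr)
\E_x^ce^{\ii(s+\tau b)\cdot Y}\,d\tau.
\end{equation}
Since $1-\cos(\alpha+\alpha')\ge\frac12(1-\cos\alpha)-\frac12\alpha'^2$, it
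follows from \eqref{eq:euler}, \eqref{eq:aperiodic} and (c) that the integrand
is $O(e^{-c'\tau^2})$ for some $c'>0$. By \eqref{eq:clt} and dominated
convergence, \eqref{eq:inversion} tends to
\[
\frac{\hat\omega(-\theta)}{2\pi}\int_\R e^{-(s+\tau b)^T\Sigma(s+\tau b)/2}\,d\tau
=\frac{\hat\omega(-\theta)}{\sqrt{2\pi V}}\,\E e^{\ii s\cdot G^{ij}}.
\]
By L\'evy's theorem, the law of $(Z,Y)$ multiplied by $\sqrt L\,\omega(Z)$
converges weakly to the product of $\omega(z)\,dz/\sqrt{2\pi V}$ and the law of
$G^{ij}$. Integrating the bounded function $F/\omega$ completes the proof.
\end{proof}

From now on $X_l=\log|\lambda_l|$.

\begin{lemma}\label{lem:regular}
Let $I$ be a non-empty set of indices and $H$ a subgroup of $(\Z/N\Z)^\times$.
Assume that either
\begin{enumerate}
\item the $\varphi_l$ with $l\in I$ are non-CM and $H=(\Z/N\Z)^\times$; or
\item they all have CM, $H\subseteq\bigcap_{l\in I}H_l$, and $I$ contains no
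pair of twins.
\end{enumerate}
Let $r:\N\to\{0,1\}$ be multiplicative and supported where
$\prod_{l\in I}\lambda_l(n)\ne0$. Suppose that for large $p$, $r(p)=1$ exactly
when $p\in H$ and $\prod_{l\in I}\lambda_l(p)\ne0$. Then $(r,X)$ is regular,
$\kappa=|H|/\phi(N)$, and $R(x)\asymp(\log x)^\kappa$. In case (1) we have
$\beta=-\frac12$ and $\Sigma=\frac14\one\one^T+\frac{\pi^2+3}{12}\mathrm{Id}$,
and in case (2) we have $\beta=0$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ consist of finitely many small primes, together with the
$p\in H$ for which $\min_{l\in I}|\lambda_l(p)|<1/\log p$. By
Lemma~\ref{lem:ST}(3) it has the required size, so
$\sum_{p\le y}r(p)/p=\kappa\log\log y+O(1)$. The other primes $p\le y$ in $H$
have $X_l(p)\ll\log\log y$, so integration by parts in Lemma~\ref{lem:ST}(3)
gives
\[
\psum_{p\le y}r(p)X_l(p)^n
=\kappa\pi(y)\Bigl(\int(\log|t|)^n\,d\mu_l+O((\log y)^{-\eta/2})\Bigr)
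\qquad(0\le n\le4).
\]
In the non-CM case
$\int|t|^s\,d\mu_l=\Gamma(s+1)/\bigl(\Gamma(\frac s2+1)\Gamma(\frac s2+2)\bigr)$,
so $\log|t|$ has mean $-\frac12$ and variance $\frac{\pi^2+3}{12}$. In the CM
case it has mean $0$. This gives (a) and (b). By Lemmas~\ref{lem:ST}(1) and
\ref{lem:cov}, every pair of coordinates has a limiting distribution, and (d)
holds. The mixed second moments converge because of the bound in (a). In case
(1) this gives the stated $\Sigma$. In case (2), $\Sigma$ is block diagonal with
one block for each field, and the blocks are non-singular by
Lemma~\ref{lem:cov}.
\end{proof}

\section{Arbitrary weight and level}
We first show that any two newforms can be isolated from the rest, with a
prescribed ratio, for many $n$.

\begin{proposition}\label{prop:pair}
Let $i\ne j$, $a\in H_i\cap H_j$ and $\varepsilon>0$, and let $U\subseteq\R$ be
open and non-empty. Put $\gamma=0$ if $\varphi_i$ and $\varphi_j$ are non-CM,
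and $\gamma=\frac34$ otherwise. For large $x$ there are
$\gg x(\log x)^{-\gamma}L^{-1/2}$ integers $n\le x$ such that
$n\equiv a\pmod N$, $\lambda_j(n)\ne0$,
\begin{equation}\label{eq:target}
\lambda_i(n)/\lambda_j(n)\in U,\quad\text{and}\quad
|\lambda_l(n)|\le\varepsilon\max\{|\lambda_i(n)|,|\lambda_j(n)|\}
\quad\text{for all }l\ne i,j.
\end{equation}
\end{proposition}
\begin{proof}
Write $\rho=\lambda_i/\lambda_j$ and $H=H_i\cap H_j$, and let $\mathcal K$ be
the set of CM fields of $\varphi_i$ and $\varphi_j$. Since the characters
$\xi_l$ of a given field are distinct, twins $l,l'$ with CM by
$K\in\mathcal K$ can occur only if $\mathcal K=\{K,K'\}$ has two elements, and
then
\begin{equation}\label{eq:twin}
\xi_{l'}=\xi_l\cdot(\chi_{K'}\circ\Norm).
\end{equation}
So such an index has at most one twin, and $i,j$ are not twins of each other.
If $\mathcal K$ is empty, let $I$ be the set of all non-CM indices. Otherwise
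let $I$ consist of $i$, $j$ and the indices with CM by a field in $\mathcal K$,
except that we delete one member, other than $i$ or $j$, of each pair of twins.
We construct $n$ as a product $n_0n_1mp$.

\emph{Step 1: the factor $n_0$.}
Let $K''\notin\mathcal K$ be the CM field of some $\varphi_l$. The odd
character $\chi_{K''}$ is not in the group generated by the $\chi_K$ with
$K\in\mathcal K$. By Lemma~\ref{lem:ST}(1) there is thus a prime $p\in H$ that
is inert in $K''$ and has $\lambda_i(p)\lambda_j(p)\ne0$. Take a product of
distinct such primes, one for each $K''$.

If $i$ has a twin $i'$, multiply further by $p^2$, where $p$ is a new prime that
splits in the field of $\varphi_i$, is inert in that of $\varphi_j$, and has
$\re\xi_i(\p)$ close to $\frac12$. By \eqref{eq:cm} and \eqref{eq:twin}, this
multiplies $|\lambda_{i'}/\lambda_i|$ by
$|1-2\re\xi_i(\p)|/|1+2\re\xi_i(\p)|$, which is as small as we please. It does
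not change $|\lambda_j|$, or $|\lambda_{j'}|$ if $j$ has a twin $j'$. Do the
same with $i$ and $j$ interchanged. We obtain $n_0\in H$ with
$\lambda_i(n_0)\lambda_j(n_0)\ne0$ and
\begin{equation}\label{eq:n0}
\begin{aligned}
\lambda_l(n_0)&=0&&\text{if $\varphi_l$ has CM by a field outside $\mathcal K$},\\
|\lambda_{l'}(n_0)|&\le\varepsilon|\lambda_l(n_0)|
&&\text{if $l'$ is the twin of $l\in\{i,j\}$}.
\end{aligned}
\end{equation}

\emph{Step 2: the factor $n_1$.}
Let $b\in H$, and let $z$ be real with $e^{-4}\le|z|\le e^4$.
Lemma~\ref{lem:dense} provides $n_1\equiv a(n_0b)^{-1}\pmod N$, coprime to
$n_0$, such that $\rho(n_0n_1n')\in U$ whenever $n'\equiv b$ is coprime to
$n_0n_1$ and $\rho(n')$ is close enough to $z$. By compactness, a finite set
$\mathcal M$ of such $n_1$ serves for all $b$ and $z$. Put
$P=Nn_0\prod_{n_1\in\mathcal M}n_1$.

\emph{Step 3: the factor $m$.}
We claim that there is a regular pair $(r,(X_l)_{l\in I})$, with $r$ supported
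on squarefree products of primes $p\in H$ not dividing $P$, such that
$R(x)\gg(\log x)^{1-\gamma}$. When $\mathcal K$ is non-empty we require in
addition that $\beta=0$ and that, for large $y$,
\begin{equation}\label{eq:small}
\sum_{p\le y}r(p)|\lambda_l(p)|\le0.9\kappa\pi(y)
\quad\text{for every non-CM index }l\notin I.
\end{equation}
If neither or both of $\varphi_i,\varphi_j$ have CM, then
Lemma~\ref{lem:regular} provides $r$, with $\kappa=1$ or
$\kappa\in\{\frac12,\frac14\}$ respectively. Here \eqref{eq:small} follows from
Lemma~\ref{lem:ST}(1), as $\int|t|\,d\mu_l=\frac8{3\pi}<0.85$.

Suppose instead that exactly one of them, $\varphi_h$ say, is non-CM. Since
$\int\log|t|\,d\mu_h=-\frac12$ and
\[
\int_{|t|<1/2}\log\frac1{|t|}\,d\mu_h
\ge\frac{\sqrt{15}}{2\pi}\cdot\frac{1+\log2}2>\frac12,
\]
there is a $t_0\in(0,\frac12)$ with $\int_{|t|\ge t_0}\log|t|\,d\mu_h=0$. Let
$\mathcal P$ be the set of primes $p\in H$ with $p\nmid P$,
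$|\lambda_h(p)|\ge t_0$ and $\prod_{l\in I}\lambda_l(p)\ne0$. It has density
$\kappa_0\ge\frac12(1-\frac1\pi)>0.34$. By Lemmas~\ref{lem:ST}(2) and
\ref{lem:cov}, $X(p)$ has a limiting distribution $\nu$ over $\mathcal P$. This
has mean $0$, non-singular covariance and exponential tails, and it satisfies
(d).

To obtain (b) we perturb the weights slightly. For large $B$ with
$\nu(|X|=B)=0$, put
\[
\tau=-\Bigl(\int_{|X|\le B}XX^T\,d\nu\Bigr)^{-1}\int_{|X|\le B}X\,d\nu.
\]
This decays exponentially in $B$. Fix $B$ so large that $B|\tau|<0.01$,
$\nu(|X|\le B)>0.99$, and (d) still holds for $\nu$ restricted to $|X|\le B$.
Let $\mathcal P_n$ be the set of $p\in\mathcal P\cap(2^n,2^{n+1}]$ with
$|X(p)|\le B$. Define $\tau_n$ like $\tau$, replacing the integrals by sums
over $\mathcal P_n$ with weights $1/p$. Then $\tau_n\to\tau$. For large $n$ set
\[
r(p)=\frac{1+\tau_n\cdot X(p)}{1.01}\in[0.98,1]\qquad(p\in\mathcal P_n),
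\]
and let $r$ vanish at all other prime powers. By construction
$\sum_{p\in\mathcal P_n}r(p)X(p)/p=0$, so (b) holds with $\beta=0$ and
$\mathcal E=\emptyset$. Conditions (a), (c) and (d) follow from
$\tau_n\to\tau$, and $\kappa\ge0.97\kappa_0>\frac14$. Thus
$R(x)=(\log x)^{\kappa+o(1)}\gg(\log x)^{1/4}$. Finally, the independence of
$\lambda_l(p)$ and $\lambda_h(p)$ bounds the left side of \eqref{eq:small} by
$0.85\kappa_0\pi(y)$. This proves the claim.

Now apply Proposition~\ref{prop:llt} with $F$ the indicator function of
\[
|z|<1,\qquad y_j>0,\qquad y_l<y_j-1\quad(l\in I\setminus\{i,j\}).
\]
The limit is positive, because $G^{ij}$ has a positive density on the
hyperplane $y_i=y_j$. If $l\notin I$ is non-CM, then $\beta=0$, so the $m$ being
counted have $|\lambda_j(m)|>1$. Moreover \eqref{eq:small} gives
\[
\E_x|\lambda_l|\ll\exp\sum_{p\le x}\frac{r(p)(|\lambda_l(p)|-1)}p
\ll(\log x)^{-\kappa/11},
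\]
so $|\lambda_l(m)|>e^{-\sqrt L}$ with probability $o(L^{-1/2})$. Hence there is
a set $\mathcal A(x)$ of integers $m\le x$ in the support of $r$ such that
\begin{equation}\label{eq:A}
\sum_{m\in\mathcal A(x)}\frac1m\gg\frac{(\log x)^{1-\gamma}}{\sqrt L},\qquad
\bigl|\log|\rho(m)|\bigr|<1,\qquad
|\lambda_l(m)|\le e^{-\sqrt L}|\lambda_j(m)|.
\end{equation}
The last inequality holds for $l\in I\setminus\{i,j\}$, hence for their twins,
and for the non-CM $l\notin I$. These are all the $l\ne i,j$ not covered by
\eqref{eq:n0}.

\emph{Step 4: the factor $p$.}
For each $m\in\mathcal A(x^{1/3})$, Lemma~\ref{lem:ST}(1) gives
$\gg x/(m\log x)$ primes $p\in H$ with $x^{1/3}<p\le x/(Pm)$ and
$|\lambda_i(p)|,|\lambda_j(p)|\ge\frac1{10}$. The products $mp$ are distinct,
and $|\log|\rho(mp)||<1+\log20<4$. By Step~2 there is an $n_1\in\mathcal M$ such
that $n=n_0n_1mp$ satisfies $n\le x$, $n\equiv a\pmod N$ and $\rho(n)\in U$.

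The relations \eqref{eq:n0} persist for $n$, since $n_1mp$ is a squarefree
product of primes in $H$ and is coprime to $n_0$. For the other $l\ne i,j$,
\eqref{eq:A} gives $\lambda_l(n)=o(|\lambda_j(n)|)$. So \eqref{eq:target} holds
for large $x$. Each $n$ arises at most $|\mathcal M|$ times, and summing over
$m$ completes the proof.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Clearly (3) implies (2), and (2)
implies (1). Suppose that (3) fails on the cell given by $m_0$ and $a$. Write
$f$ and $g$ as linear combinations of forms $\varphi(tz)$, with $t\mid N$ and
$\varphi$ a newform of level dividing $N$. For $\gcd(n,N)=1$, the $m_0n$th
coefficient of $\varphi(tz)$ is $a_\varphi(m_0/t)a_\varphi(n)$, understood as
$0$ if $t\nmid m_0$.

If two of these newforms are twists of each other by a primitive character
$\chi$, then the conductor of $\chi$ divides $N$. (If its exponent $e$ at $p$
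exceeded that of $N$, the level of the twist would have exponent $2e$.) So
$\chi$ is constant on the class of $a$. Choose one newform $\varphi_l$ from
each twist class that occurs, and discard those with $a\notin H_l$, which
vanish on the class of $a$. For $n\equiv a\pmod N$ we obtain
\begin{equation}\label{eq:cell}
a_f(m_0n)=n^{\frac{k-1}2}\,u\cdot\lambda(n),\qquad
a_g(m_0n)=n^{\frac{\ell-1}2}\,v\cdot\lambda(n),
\end{equation}
where $u_l=0$ unless $k_l=k$, and $v_l=0$ unless $k_l=\ell$. Taking real parts,
we may assume that $u,v\in\R^d$. We may also assume that $d\ge2$, by adjoining
an eigenform of level $1$ and another weight, with $u_l=v_l=0$.

Since (3) fails, neither of $u,v$ is a non-negative multiple of the other. Put
$Q(t)=(u\cdot t)(v\cdot t)$. If $u$ and $v$ are linearly independent, choose
$i,j$ with $u_iv_j\ne u_jv_i$. Otherwise choose $i$ with $u_iv_i<0$, and any
$j\ne i$. In both cases $(u_iz+u_j)(v_iz+v_j)<0$ for some $z\in\R$. If $U$ is a
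small neighborhood of $z$ and $\varepsilon$ is small, then \eqref{eq:target}
implies $Q(\lambda(n))<0$, by continuity and homogeneity. Applying
Proposition~\ref{prop:pair} at $x/m_0$ gives
$D(x)\gg x(\log x)^{-\gamma}L^{-1/2}$, so (1) fails. This proves
Theorem~\ref{thm:main}.

\begin{remark}\label{rem:almost}
In the setting of Theorem~\ref{thm:asymp}, suppose that $d\ge2$ and that $f/g$
is not a positive constant. Take $i,j,U,\varepsilon$ as above, and let
$\delta>0$. By pairwise independence there are distinct primes $p_l$, for
$l\ne i,j$, with $|\lambda_l(p_l)|<\delta$ and
$|\lambda_i(p_l)|,|\lambda_j(p_l)|\ge\frac14$. Their product $m$ has
$|\lambda_l(m)|\le2^d\delta$ and $|\lambda_i(m)|,|\lambda_j(m)|\ge4^{-d}$. A
positive proportion of primes $p$ have $\lambda_i(mp)/\lambda_j(mp)\in U$ and
$\max\{|\lambda_i(p)|,|\lambda_j(p)|\}>1$. For small $\delta$, the products $mp$
of $d-1$ primes then satisfy \eqref{eq:target}, so $a_f(mp)a_g(mp)<0$.
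\end{remark}

\section{The asymptotic formula}\label{sec:asymp}
Let all the $\varphi_l$ be non-CM, and let $u,v\in\R^d$ be non-zero, with
$(u_l,v_l)\ne(0,0)$ for each $l$. Take either $q=N$, or $q=1$ if all the
$\chi_l$ are trivial, and let $\gcd(a,q)=1$. With $Q(t)=(u\cdot t)(v\cdot t)$,
let $S(x)$ count the elements up to $x$ of
\[
\mathcal S=\{n\equiv a\ (\mathrm{mod}\ q):Q(\lambda(n))<0\}.
\]
For $\gcd(m,q)=1$ put $I(m)=\{l:\lambda_l(m)\ne0\}$, and let $\delta_I$ be the
density of such $m$ with $I(m)=I$. We show that $\phi(q)S(x)$ satisfies the
formulas stated for $D(x)$ in Theorem~\ref{thm:asymp}. The case $q=1$ is that
theorem. By \eqref{eq:cell}, the case $q=N$ covers arbitrary non-CM forms on
any cell where neither vanishes identically.

Let $r_J$ be the indicator function of the $m$ coprime to $q$ with
$I(m)\supseteq J$. It is multiplicative, and $\sum_p(1-r_J(p))/p<\infty$ by
Lemma~\ref{lem:ST}(3), so it has a positive mean value. The indicator function
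of $I(m)=I$ is $\sum_{J\supseteq I}(-1)^{|J\setminus I|}r_J$. Hence $\delta_I$
exists and $\delta_{\{1,\ldots,d\}}>0$.

Apply Lemma~\ref{lem:regular} and Proposition~\ref{prop:llt} to each $r_J$ with
$J\supseteq I$, keeping only the coordinates in $I$. For bounded continuous
$F_0$, and for $F$ as in the proposition, we get
\begin{align}
\frac1{\log x}\sum_{\substack{m\le x\\I(m)=I}}\frac{F_0(Y(m))}m
&\to\delta_I\,\E F_0(G),\label{eq:cltI}\\
\frac{\sqrt L}{\log x}\sum_{\substack{m\le x\\I(m)=I}}
\frac{F(X_i(m)-X_j(m),Y(m))}m
&\to\frac{\delta_I}{\sqrt{2\pi V}}\int_\R\E F(z,G^{ij})\,dz.\label{eq:lltI}
\end{align}
Here $V=\frac{\pi^2+3}6$ and $G_l=\frac12\mathcal N_0+\sqrt{V/2}\,\mathcal N_l$,
where $\mathcal N_0$ and the $\mathcal N_l$ are independent standard normal
variables.

To pass to natural density we split off one prime factor. Put
\[
W(m)=\frac mx\sum_{\substack{p\le x/m,\ p\nmid m\\mp\in\mathcal S}}\log p\ll1,
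\qquad x'=xe^{-(\log x)^{1/8}}.
\]
The numbers $\log x-\sum_{p\|n}\log p$, for $n\le x$, are non-negative and have
sum $O(x)$. Also $\sum_{x'<m\le x}1/m\ll(\log x)^{1/8}$. Therefore
\begin{equation}\label{eq:transfer}
\frac{S(x)}x=\frac1{\log x}\sum_{m\le x'}\frac{W(m)}m+O\bigl((\log x)^{-7/8}\bigr),
\end{equation}
and the sums in \eqref{eq:cltI} and \eqref{eq:lltI} may likewise be cut off at
$x'$. For $m\le x'$ coprime to $q$, the primes in $W(m)$ lie in a fixed class
modulo $q$, and those dividing $m$ are negligible. By Lemma~\ref{lem:ST}(3),
\begin{equation}\label{eq:tail}
\frac mx\sum_{\substack{p\le x/m\\|\lambda_l(p)|\le t}}\log p
\ll t+(\log x)^{-\eta/8}.
\end{equation}

\begin{proof}[Proof of part (1)]
Let $I(m)=I$. If $u$ or $v$ vanishes on $I$ then $W(m)=0$, so assume otherwise.
By \eqref{eq:cltI}, apart from a negligible set of $m$, the $X_l(m)$ with
$l\in I$ differ from each other by at least $L^{1/4}$. Since $G$ is
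exchangeable, the index $h$ of the largest is equidistributed in $I$.

Let $i$ index the largest $X_l(m)$ with $u_l\ne0$, and $j$ the largest with
$v_l\ne0$. By \eqref{eq:tail}, $Q(\lambda(mp))$ has the sign of
$u_iv_j\lambda_i(mp)\lambda_j(mp)$ for all but a proportion $o(1)$ of the primes
$p$. If $u_hv_h\ne0$ then $i=j=h$. Otherwise $i\ne j$, and by
Lemma~\ref{lem:ST}(1) each sign occurs for half of the primes. In both cases
\[
\phi(q)W(m)=\tfrac12\bigl(1-\sgn(u_hv_h)\bigr)+o(1),
\]
and the formula follows from \eqref{eq:transfer}. The term $I=\{1,\ldots,d\}$
gives the assertion about positivity.
\end{proof}

\begin{proof}[Proof of part (2)]
Since every $u_lv_l>0$, there is a $C$ such that $Q(t)\ge0$ whenever some
$|t_h|$ is at least $C$ times all the other $|t_l|$. In particular $W(m)=0$ if
$|I(m)|\le1$. Fix $I$ with $|I|\ge2$. For $m\le x'$ with $I(m)=I$, let $i<j$
index the two largest of the $X_l(m)$, breaking ties arbitrarily, and put
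$z=X_i(m)-X_j(m)$. If $h$ indexes the largest, then $mp\in\mathcal S$ forces
$|\lambda_h(p)|\le2Ce^{-|z|}$. So by \eqref{eq:tail},
\begin{equation}\label{eq:Wbound}
W(m)\ll e^{-|z|}+(\log x)^{-\eta/8}.
\end{equation}

Fix a large $T$ and a small $\varepsilon$, and consider
$\frac{\sqrt L}{\log x}\sum W(m)/m$. By \eqref{eq:Wbound} and \eqref{eq:lltI},
the $m$ with $|z|>T$ contribute $O(e^{-T})+o(1)$. Those with
$|Y_l(m)-Y_j(m)|\le\varepsilon$ for some $l\in I\setminus\{i,j\}$ contribute
$O(\varepsilon)+o(1)$. The remaining $m$ satisfy
\begin{equation}\label{eq:good}
|z|\le T,\qquad Y_l(m)<Y_j(m)-\varepsilon\quad(l\in I\setminus\{i,j\}).
\end{equation}
Conversely, for large $x$ these conditions force $i,j$ to index the two largest
coordinates.

For such $m$, uniformly in $p$,
\[
\frac{u\cdot\lambda(mp)}{|\lambda_j(m)|}
=\pm u_ie^z\lambda_i(p)\pm u_j\lambda_j(p)+o(1).
\]
The same holds for $v$, with the same signs, and the signs do not depend on
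$p$. The measure $\mu_i\times\mu_j$ has a bounded density and is invariant under
sign changes, and $z$ lies in a compact set. Hence Lemma~\ref{lem:ST}(1) gives
$\phi(q)W(m)=\Psi_{ij}(z)+o(1)$ uniformly, where $\Psi_{ij}$ is the continuous
function
\[
\Psi_{ij}(z)=(\mu_i\times\mu_j)
\{(s,t):(u_ie^zs+u_jt)(v_ie^zs+v_jt)<0\}.
\]
The inequality says that $-e^zs/t$ lies between the positive numbers $u_j/u_i$
and $v_j/v_i$. By Fubini's theorem,
\[
\int_\R\Psi_{ij}(z)\,dz=\frac12\left|\log\frac{u_iv_j}{u_jv_i}\right|.
\]
Conditionally on $\mathcal N_i=\mathcal N_j$, their common value has density
$e^{-t^2}/\sqrt\pi$, so
\[
\mathbb P\bigl(G^{ij}_l<G^{ij}_j\text{ for all }l\in I\setminus\{i,j\}\bigr)
=\frac1{\sqrt\pi}\int_\R e^{-t^2}\Phi(t)^{|I|-2}\,dt.
\]
Apply \eqref{eq:lltI} to $\Psi_{ij}$ times the indicator function of
\eqref{eq:good}, and let $\varepsilon\to0$ and $T\to\infty$. Since
$2\pi V=\pi(\pi^2+3)/3$, the triple $(I,i,j)$ contributes
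$\delta_Ic_{|I|}\bigl|\log\frac{u_iv_j}{u_jv_i}\bigr|$ to the limit of
$\phi(q)S(x)\sqrt L/x$ in \eqref{eq:transfer}. Summing gives the formula, and
the term $I=\{1,\ldots,d\}$ again gives the assertion about positivity.
\end{proof}

It remains to justify the example in Remarks~\ref{rem:intro}(2). There
$\varphi_1$ and $\varphi_2$ have CM by $\Q(\sqrt{-3})$ and $\Q(\sqrt{-1})$, and
$D(x)$ counts the set $\mathcal S$ of $n$ with
$-2<\lambda_1(n)/\lambda_2(n)<-1$. This set is non-empty by
Lemma~\ref{lem:ST}(1), so Theorem~\ref{thm:main} gives the lower bound.

For the upper bound, note that \eqref{eq:transfer} holds for any set
$\mathcal S$. Let $r$ be the indicator function of
$\lambda_1(m)\lambda_2(m)\ne0$. Then $W(m)=0$ unless $r(m)=1$. With finitely many
exceptions, only the primes in $H_1\cap H_2$ contribute to $W(m)$, and
\eqref{eq:tail} holds when restricted to them. So \eqref{eq:Wbound} remains
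valid, with $z=X_1(m)-X_2(m)$. By Lemma~\ref{lem:regular} with
$\kappa=\frac14$, and Proposition~\ref{prop:llt} with $F=e^{-|z|}$, we have
$\sum_{m\le x'}W(m)/m\ll(\log x)^{1/4}L^{-1/2}$. Thus
$D(x)\ll x(\log x)^{-3/4}(\log\log x)^{-1/2}$, as claimed.

\begin{thebibliography}{99}
\bibitem{Booker}
A.~R. Booker, \emph{Sign patterns of Fourier coefficients of modular forms},
arXiv:2512.05945.
\bibitem{Breiman}
L.~Breiman, \emph{Probability}, Addison-Wesley, 1968.
\bibitem{EK}
P.~D.~T.~A. Elliott and J.~Kish, \emph{Harmonic analysis on the positive
rationals II: Multiplicative functions and Maass forms}, J. Math. Sci. Univ.
Tokyo \textbf{23} (2016), 615--658.
\bibitem{Feller}
W.~Feller, \emph{An introduction to probability theory and its applications},
vol.~II, 2nd ed., Wiley, 1971.
\bibitem{GKR}
S.~Gun, W.~Kohnen, and P.~Rath, \emph{Simultaneous sign change of
Fourier-coefficients of two cusp forms}, Arch. Math. \textbf{105} (2015),
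413--424.
\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc.
Colloq. Publ., vol.~53, 2004.
\bibitem{JS}
H.~Jacquet and J.~A. Shalika, \emph{On Euler products and the classification of
automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 777--815.
\bibitem{KLSW}
E.~Kowalski, Y.-K. Lau, K.~Soundararajan, and J.~Wu, \emph{On modular signs},
Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 389--411.
\bibitem{KM}
M.~Kumari and M.~R. Murty, \emph{Simultaneous non-vanishing and sign changes of
Fourier coefficients of modular forms}, arXiv:1804.09892.
\bibitem{LRS}
F.~Luca, M.~Radziwi\l\l, and I.~E. Shparlinski, \emph{On the typical size and
cancelations among the coefficients of some modular forms}, arXiv:1308.6606.
\bibitem{Matomaki}
K.~Matom\"aki, \emph{On signs of Fourier coefficients of cusp forms}, Math.
Proc. Cambridge Philos. Soc. \textbf{152} (2012), 207--222.
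\bibitem{NT}
J.~Newton and J.~A. Thorne, \emph{Symmetric power functoriality for holomorphic
modular forms, II}, Publ. Math. IH\'ES \textbf{134} (2021), 117--152.
\bibitem{Ramakrishnan}
D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and
multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. \textbf{152} (2000),
45--111.
\bibitem{Ribet}
K.~A. Ribet, \emph{Galois representations attached to eigenforms with
Nebentypus}, Modular functions of one variable V, Lecture Notes in Math.,
vol.~601, Springer, 1977, pp.~17--51.
\bibitem{Shahidi}
F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103}
(1981), 297--355.
\bibitem{Thorner}
J.~Thorner, \emph{Exceptional zeros of Rankin--Selberg $L$-functions and joint
Sato--Tate distributions}, arXiv:2404.06482.
\bibitem{Wong}
P.-J. Wong, \emph{On the Chebotarev--Sato--Tate phenomenon}, J. Number Theory
\textbf{196} (2019), 272--290.
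\end{thebibliography}
\end{document}
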